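\documentclass[11pt]{article}
\usepackage[total={6.5in,8.5in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\Exp{\operatorname{Exp}}
\newcommand\tr{\operatorname{tr}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cO{\mathcal{O}}

\title{A Short Proof of the Local Limit Theorem\\ for Complex Functions on $\mathbb{Z}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
E. Randles proved a local limit theorem for the convolution powers of complex functions on $\Z^d$ whose Fourier transforms attain their maximum modulus at points of positive homogeneous or imaginary homogeneous type. Points of the second kind produce oscillatory integrals, which he analyzed with a generalized polar-coordinate formula and the Van der Corput lemma. We give a short, self-contained proof that needs neither tool. One integration by parts along the generator of the dilations gives the integrands a common integrable majorant. Dominated convergence then yields the existence of the attractors and the limit theorem together. Repeating the integration by parts removes the hypothesis that the homogeneous order be less than one and shows that the attractors are smooth.
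\end{abstract}

\noindent{\small\bf Keywords:} Convolution Powers, Local Limit Theorems, Oscillatory Integrals

\medskip
\noindent{\small\bf Mathematics Subject Classification:} Primary 42A85; Secondary 42B20, 60F99

\section{Introduction}

Let $\mathcal{S}_d$ be the space of functions $\phi:\Z^d\to\mathbb{C}$ with $\sum_x(1+|x|)^N|\phi(x)|<\infty$ for every $N$, and write $\phi^{(n)}$ for the convolution of $n$ copies of $\phi$. A local limit theorem approximates $\phi^{(n)}(x)$, for large $n$, by rescaled copies of finitely many fixed functions, called attractors. For a nondegenerate probability distribution the attractor is a Gaussian density. The starting point in general is the identity
\begin{equation}\label{eq:Inversion}
\phi^{(n)}(x)=\frac{1}{(2\pi)^d}\int_{\mathbb{T}^d}\widehat{\phi}(\xi)^ne^{-ix\cdot\xi}\,d\xi,
\qquad\text{where}\quad \widehat{\phi}(\xi)=\sum_{x\in\Z^d}\phi(x)e^{ix\cdot\xi}
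\end{equation}
is a smooth function on $\mathbb{T}^d=\R^d/2\pi\Z^d$. We normalize $\phi$ by $\sup|\widehat\phi|=1$, so that the integral concentrates near $\Omega(\phi)=\{\xi\in\mathbb{T}^d:|\widehat\phi(\xi)|=1\}$. The contribution of $\xi_0\in\Omega(\phi)$ is governed by the behavior near $0$ of
\[
\Gamma(\xi)=\log\big(\widehat\phi(\xi_0+\xi)/\widehat\phi(\xi_0)\big).
\]

For finitely supported functions on $\Z$, V. Thom\'ee \cite{Tho65} sorted these points into two types, according to whether the first nonlinear Taylor coefficient of $\Gamma$ has negative real part or is purely imaginary. After work of I. J. Schoenberg \cite{Sch53}, T. N. E. Greville \cite{Gre66}, and P. Diaconis and L. Saloff-Coste \cite{DSC14}, local limit theorems covering both types were obtained by E. Randles and L. Saloff-Coste \cite{RSC15}. The same authors treated a $d$-dimensional analogue of the first type in \cite{RSC17}. Randles \cite{R23}, building on his work with H. Bui \cite{BR22}, added an analogue of the second. Much finer error bounds are now known for the first type, by L. Coeuret \cite{Co22}, by J.-F. Coulombel and G. Faye \cite{CF24}, and, in all dimensions, by P. Alves, E. Randles and J. Valdovinos \cite{ARV26}. For the second type with $d>1$, we know of no proof other than the one in \cite{R23}. The purpose of this article is to give a simpler one. We begin with the definitions of \cite{BR22,R23}.

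\medskip
For a real $d\times d$ matrix $E$ and $t>0$, put $t^E=\exp((\log t)E)$. We call $E$ \textbf{contracting} if $\|t^E\|\to0$ as $t\to0$. For a function $f$ on $\R^d$, let $\Exp(f)$ be the set of $E$ such that $f(t^E\xi)=tf(\xi)$ for all $t$ and $\xi$. A continuous function $\rho:\R^d\to[0,\infty)$ is \textbf{positive homogeneous} if it vanishes only at $0$, the set $\{\rho=1\}$ is compact, and $\Exp(\rho)\neq\emptyset$.

Fix such a $\rho$ and a contracting $E\in\Exp(\rho)$. Each $\xi\neq0$ equals $\rho(\xi)^E\eta$ for some $\eta\in\{\rho=1\}$. Hence the open sets
\[
\cO_\tau=\{\rho<\tau\}=\tau^E\cO_1\qquad(\tau>0)
\]
are bounded and shrink to $\{0\}$ as $\tau\to0$. Their Lebesgue measure is $m(\cO_\tau)=\tau^\mu m(\cO_1)$, where $\mu=\tr E$. This shows that $\mu$ is positive and depends only on $\rho$; it is the \textbf{homogeneous order}. It also shows that
\begin{equation}\label{eq:Integrable}
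\int_{\R^d}\frac{d\xi}{(1+\rho(\xi))^{N}}=\mu\, m(\cO_1)\int_0^\infty\frac{r^{\mu-1}\,dr}{(1+r)^N}<\infty\qquad\text{for }N>\mu.
\end{equation}

A continuous function $f$ defined near $0$ is \textbf{subhomogeneous} with respect to a contracting $E$ if $t^{-1}f(t^E\xi)\to0$ locally uniformly as $t\to0$. It is \textbf{strongly subhomogeneous of order $l$} if it is $C^l$ and $t^{j-1}\partial_t^jf(t^E\xi)\to0$ in the same sense for $0\le j\le l$. We shall write
\[
f_t(\xi)=tf(t^{-E}\xi).
\]
Since $\rho_t=\rho$, the bound $|f|\le\epsilon\rho$ on $\cO_\delta$ is equivalent to $|f_t|\le\epsilon\rho$ on $\cO_{t\delta}$. From this and the compactness of $\{\rho=1\}$, subhomogeneity amounts to either side of the equivalence
\begin{equation}\label{eq:LittleOh}
f=o(\rho)\text{ at }0\quad\Longleftrightarrow\quad f_t\to0\text{ locally uniformly as }t\to\infty.
\end{equation}

\begin{definition}[{\cite[Definition 1.8]{R23}}]\label{def:Types}
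Let $\xi_0\in\Omega(\phi)$ and suppose that, near $0$,
\[
\Gamma(\xi)=i\alpha\cdot\xi-i\big(Q(\xi)+\widetilde Q(\xi)\big)-\big(R(\xi)+\widetilde R(\xi)\big).
\]
Here $\alpha\in\R^d$ is the \textbf{drift}, $Q$ and $R$ are real polynomials without constant or linear terms, $R$ is positive homogeneous, and $\widetilde Q$ and $\widetilde R$ are real and smooth.
\begin{enumerate}
\item The point $\xi_0$ has \textbf{positive homogeneous type} if $\widetilde Q$ and $\widetilde R$ are subhomogeneous with respect to some contracting $E\in\Exp(R)\cap\Exp(Q)$. We then put $P=R+iQ$ and $\rho=R$.
\item The point $\xi_0$ has \textbf{imaginary homogeneous type} if $|Q|$ is positive homogeneous and there are a contracting $E\in\Exp(|Q|)$ and $\kappa>1$ such that $E/\kappa\in\Exp(R)$, $\widetilde Q$ is strongly subhomogeneous of order $2$ with respect to $E$, and $\widetilde R$ is strongly subhomogeneous of order $1$ with respect to $E/\kappa$. We then put $P=iQ$ and $\rho=|Q|$.
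\end{enumerate}
The order of $\xi_0$ is $\mu=\tr E$.
\end{definition}

We abbreviate the two types to \emph{positive} and \emph{imaginary}. In the imaginary case $\Exp(|Q|)=\Exp(Q)$, because $Q$ cannot change sign along an orbit $t\mapsto t^E\xi$. So $E\in\Exp(P)$ in both cases. The attractor belonging to $\xi_0$ is
\begin{equation}\label{eq:Attractor}
H_P^t(x)=\frac{1}{(2\pi)^d}\lim_{\tau\to\infty}\int_{\cO_\tau}e^{-tP(\xi)-ix\cdot\xi}\,d\xi\qquad(t>0,\ x\in\R^d).
\end{equation}
In the positive case this is a Lebesgue integral over $\R^d$, by \eqref{eq:Integrable}. In the imaginary case it is the renormalized integral of \cite{R23}, and we must prove that the limit exists. When it does, the substitution $\xi\mapsto t^{-E}\xi$ gives
\begin{equation}\label{eq:Scaling}
H_P^t(x)=t^{-\mu}H_P^1(t^{-E^*}x).
\end{equation}
For a single maximum, Randles' theorem reads as follows.

\begin{theorem}[{\cite[Theorem 1.9]{R23}}]\label{thm:Intro}
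Let $\phi\in\mathcal{S}_d$ satisfy $\sup|\widehat\phi|=1$ and $\Omega(\phi)=\{\xi_0\}$, where $\xi_0$ has positive type, or has imaginary type and order $\mu<1$. Then the limit \eqref{eq:Attractor} exists and
\[
\phi^{(n)}(x)=\widehat\phi(\xi_0)^ne^{-ix\cdot\xi_0}H_P^n(x-n\alpha)+o(n^{-\mu}).
\]
In the positive case the error is uniform on $\Z^d$. In the imaginary case it is uniform on $(n\alpha+n^{A^*}K)\cap\Z^d$, for every compact $K\subseteq\R^d$ and every $A\in\Exp(Q)$.
\end{theorem}

The main theorem of \cite{R23} allows several maxima of both types, and we prove it in full as Theorem \ref{thm:Main}. The difficulty lies at the points of imaginary type. In \cite{R23}, the integrals there are reduced to one dimension by the polar-coordinate formula of \cite{BR22}. The Van der Corput lemma is applied once to construct the attractor. After separate lemmas on the monotonicity of the phase derivative and the variation of the amplitude, it is applied again to bound the tails of the integrals coming from \eqref{eq:Inversion}. A truncation argument then compares the two.

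We replace these steps by the identity \eqref{eq:Key} below, which splits the integrand into a divergence and a term bounded by $C/(1+\rho)$. By \eqref{eq:Integrable}, this bound is integrable when $\mu<1$. The exponent is never separated into phase and amplitude, and the existence of the attractor is just the case in which the remainder in $\Gamma$ is zero. The hypotheses of strong subhomogeneity are used only through ordinary subhomogeneity.

Several ingredients are borrowed. The localization and rescaling of \eqref{eq:Inversion} and the argument for points of positive type follow \cite{RSC17,R23}. The idea of exploiting oscillation along the orbits of $t^E$ comes from \cite{BR22,R23}. Integrating by parts with a first-order operator that reproduces the exponential is the classical way to give meaning to an oscillatory integral; see \cite[Section 7.8]{Hor}. Our contribution is to choose the operator so that one step suffices, uniformly in $n$ and with no partition of unity.

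Section \ref{sec:Attractor} contains the integration by parts and constructs the attractors. Section \ref{sec:LLT} deduces the local limit theorems. With two elementary lemmas in the Appendix, these sections make up the whole proof; no result of the works cited above is assumed. Section \ref{sec:Discussion} is a supplement that removes the condition $\mu<1$.

\medskip
\noindent\textbf{Notation:} $E^*$ is the transpose of $E$ and $\chi_B$ is the indicator function of $B$. The positive constants $c$ and $C$ may change from line to line. The symbol $o(\rho)$ always refers to $\xi\to0$.

\section{The Attractors}\label{sec:Attractor}

In this section and in the Appendix, $Q$ is a real polynomial without constant or linear terms, $\rho=|Q|$ is positive homogeneous, $E\in\Exp(Q)$ is contracting, and $\mu=\tr E$. Define the Euler operator
\[
Xf(\xi)=E\xi\cdot\nabla f(\xi)=\partial_sf(s^E\xi)\big|_{s=1}.
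\]
Then $XQ=Q$, $X(f_t)=(Xf)_t$, and $(\mu+X)f=\operatorname{div}(f\,E\xi)$.

Away from $0$, the function $\rho$ is smooth and $X\rho=\rho>0$. Thus $\cO_\tau$ has smooth boundary $\{\rho=\tau\}$, and the field $E\xi$ points outward along it. The total flux of this field is $\mu\,m(\cO_\tau)=C\tau^\mu$. So the divergence theorem gives, for $f$ smooth near $\overline{\cO_\tau}$,
\begin{equation}\label{eq:Flux}
\Big|\int_{\cO_\tau}(\mu+X)f\,d\xi\Big|\le C\tau^\mu\max_{\rho=\tau}|f|.
\end{equation}

\begin{proposition}\label{prop:Key}
Assume $\mu<1$. There is a continuous function $h$ on $\R^d$ with the following property. If $W$ is smooth near $0$, $\Re W\ge0$ and $W=o(\rho)$, then for every sufficiently small $\delta>0$,
\begin{equation}\label{eq:Limit}
\lim_{t\to\infty}\int_{\cO_{t\delta}}e^{-iQ(\xi)-W_t(\xi)-iy\cdot\xi}\,d\xi=h(y)
\end{equation}
locally uniformly in $y\in\R^d$.
\end{proposition}

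\begin{proof}
By Lemma \ref{lem:Derivative}, $X^jW=o(\rho)$ for all $j\geq0$. Hence $X^jW_t\to0$ locally uniformly, by \eqref{eq:LittleOh}. Moreover, if $\delta$ is small, then $|XW_t|\le\rho/4$ and $|X^2W_t|\le\rho/4$ on $\overline{\cO_{t\delta}}$ for all $t$.

Let $y$ range over a compact set $K$ and $\xi$ over $\overline{\cO_{t\delta}}$. Put
\[
F=iQ+iy\cdot\xi+W_t\qquad\text{and}\qquad D=\mu-XF,
\]
and note that
\[
X^jF=iQ+iy\cdot E^j\xi+X^jW_t.
\]
By Lemma \ref{lem:Growth}, there is $M\geq1$ such that $|y\cdot E^j\xi|\le\rho/4$ for $j=1,2$ wherever $\rho\ge M$. In that region $|\Im D|\ge\rho/2$. On the compact set $\{\rho\le M\}$ we have $\Re D=\mu-\Re XW_t\ge\mu/2$ once $t$ is large. Therefore, for all large $t$,
\begin{equation}\label{eq:Bounds}
|D|\ge c(1+\rho),\qquad |X^2F|\le C(1+\rho),\qquad |e^{-F}|\le1,
\end{equation}
with constants independent of $t$, $y$ and $\xi$.

Since $(\mu+X)e^{-F}=De^{-F}$ and $XD=-X^2F$, the product rule gives
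\begin{equation}\label{eq:Key}
e^{-F}=(\mu+X)\Big(\frac{e^{-F}}{D}\Big)-e^{-F}\,\frac{X^2F}{D^2}.
\end{equation}
Integrate over $\cO_{t\delta}$, and estimate the first term on the right by \eqref{eq:Flux} and \eqref{eq:Bounds}. The result is
\[
\int_{\cO_{t\delta}}e^{-F}\,d\xi=O(t^{\mu-1})+\int_{\R^d}g_{t,y}\,d\xi,
\qquad\text{where}\quad g_{t,y}=-\chi_{\cO_{t\delta}}\,e^{-F}\,\frac{X^2F}{D^2}.
\]
By \eqref{eq:Bounds}, $|g_{t,y}|\le C/(1+\rho)$, and this is integrable by \eqref{eq:Integrable}. As $t\to\infty$ with $\xi$ fixed, $g_{t,y}(\xi)$ converges uniformly for $y\in K$ to
\[
g_y(\xi)=-e^{-iQ(\xi)-iy\cdot\xi}\,\frac{iQ(\xi)+iy\cdot E^2\xi}{\big(\mu-iQ(\xi)-iy\cdot E\xi\big)^2}.
\]
Dominated convergence, applied to $\sup_{y\in K}|g_{t,y}-g_y|$, proves \eqref{eq:Limit} with $h(y)=\int_{\R^d}g_y\,d\xi$. This function depends on neither $W$ nor $\delta$, and it is continuous because it is a locally uniform limit of continuous functions.
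\end{proof}

\begin{theorem}\label{thm:Attractor}
If $\mu<1$, then the limit \eqref{eq:Attractor} with $P=iQ$ exists for all $t>0$ and $x\in\R^d$, and
\[
H_{iQ}^t(x)=(2\pi)^{-d}\,t^{-\mu}\,h(t^{-E^*}x).
\]
\end{theorem}

\begin{proof}
The substitution $\xi\mapsto t^{-E}\xi$ turns the integral in \eqref{eq:Attractor} into $t^{-\mu}\int_{\cO_{t\tau}}e^{-iQ(\xi)-iy\cdot\xi}\,d\xi$, where $y=t^{-E^*}x$. Apply Proposition \ref{prop:Key} with $W=0$.
\end{proof}

\section{Local Limit Theorems}\label{sec:LLT}

Let $\phi\in\mathcal{S}_d$ with $\sup|\widehat\phi|=1$, and let $\xi_0\in\Omega(\phi)$ be of either type. We need two consequences of Definition \ref{def:Types}. Setting $\kappa=1$ in the positive case, we have in both cases
\begin{equation}\label{eq:RealPart}
(R+\widetilde R)(t^E\eta)=t^\kappa\big(R(\eta)+o(1)\big)\qquad\text{as }t\to0,
\end{equation}
uniformly for $\eta\in\{\rho=1\}$. The first consequence is that $\Re\Gamma<0$ on a punctured neighborhood of $0$, so $\xi_0$ is isolated in $\Omega(\phi)$. The second is that
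\begin{equation}\label{eq:NormalForm}
\Gamma(\xi)=i\alpha\cdot\xi-P(\xi)-W(\xi)\qquad\text{with $W$ smooth and }W=o(\rho).
\end{equation}
Indeed, $W=\widetilde R+i\widetilde Q$ in the positive case. In the imaginary case $W=R+\widetilde R+i\widetilde Q$, and we use \eqref{eq:RealPart} with $\kappa>1$; here, in addition, $\Re W=-\Re\Gamma\ge0$.

\begin{lemma}\label{lem:Local}
Let $\xi_0$ have positive type, or have imaginary type and order $\mu<1$. Write $y=n^{-E^*}(x-n\alpha)$. For every sufficiently small $\delta>0$,
\[
\frac{1}{(2\pi)^d}\int_{\xi_0+\cO_\delta}\widehat\phi(\xi)^ne^{-ix\cdot\xi}\,d\xi
=n^{-\mu}\,\widehat\phi(\xi_0)^ne^{-ix\cdot\xi_0}\big(H_P^1(y)+o(1)\big)
\]
as $n\to\infty$. In the positive case, $H_P^1(y)$ is bounded and the error is uniform for $y\in\R^d$. In the imaginary case, the same is true for $y$ in any bounded set.
\end{lemma}

\begin{proof}
By \eqref{eq:NormalForm} and the substitution $\xi\mapsto\xi_0+n^{-E}\xi$, the left side equals
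\[
n^{-\mu}\,\widehat\phi(\xi_0)^ne^{-ix\cdot\xi_0}\,\frac{1}{(2\pi)^d}\int_{\cO_{n\delta}}e^{-P(\xi)-W_n(\xi)-iy\cdot\xi}\,d\xi.
\]
The imaginary case now follows from Proposition \ref{prop:Key} and Theorem \ref{thm:Attractor}. In the positive case, take $\delta$ so small that $|W|\le\rho/2$ on $\cO_\delta$. The functions $\chi_{\cO_{n\delta}}e^{-P-W_n}$ are then dominated by the integrable function $e^{-\rho/2}$, and they tend pointwise to $e^{-P}$. They therefore converge in $L^1(\R^d)$, so their Fourier transforms converge uniformly to a bounded limit.
\end{proof}

If every point of the compact set $\Omega(\phi)$ has one of the two types, then $\Omega(\phi)$ is discrete and hence finite. We list its points as $\xi_1,\dots,\xi_l$, attach the index $k$ to the data of $\xi_k$, and put
\[
\mu_\phi=\min_k\mu_k,\qquad\mathcal{I}=\{k:\xi_k\text{ has imaginary type}\}.
\]
The next result is \cite[Theorem 3.8]{R23}. Its second item covers both subcases of Case 2 there, and it omits the assumption that some $k\in\mathcal I$ has $\mu_k=\mu_\phi$.

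\begin{theorem}\label{thm:Main}
Let $\phi\in\mathcal{S}_d$ satisfy $\sup|\widehat\phi|=1$, and suppose that each point of $\Omega(\phi)$ has positive or imaginary type. Assume that the points of imaginary type, if any, have orders less than $1$ and a common drift $\alpha$. Then
\begin{equation}\label{eq:LLT}
\phi^{(n)}(x)=\sum_{k:\,\mu_k=\mu_\phi}\widehat\phi(\xi_k)^ne^{-ix\cdot\xi_k}H_{P_k}^n(x-n\alpha_k)+o(n^{-\mu_\phi})
\end{equation}
as $n\to\infty$, in the following sense.
\begin{enumerate}
\item If $\mathcal I=\emptyset$, the error is uniform on $\Z^d$.
\item If $\mathcal I\neq\emptyset$, the error is uniform on $(n\alpha+K_n)\cap\Z^d$ for any sets $K_n\subseteq\R^d$ such that
\begin{equation}\label{eq:Windows}
\bigcup_{n\ge1}n^{-E_k^*}K_n\quad\text{is bounded for each }k\in\mathcal I.
\end{equation}
Given a compact set $K$, one can choose such sets to be compact, with $K\subseteq K_1\subseteq K_2\subseteq\cdots$ and $\bigcup_nK_n=\R^d$.
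\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\delta$ so small that Lemma \ref{lem:Local} applies at every $\xi_k$ and the sets $\xi_k+\{\rho_k<\delta\}$ embed disjointly in $\mathbb{T}^d$. The maximum of $|\widehat\phi|$ on the rest of the torus is less than $1$, so that part of \eqref{eq:Inversion} is exponentially small, uniformly in $x$.

Now apply Lemma \ref{lem:Local} to each neighborhood. For $k\in\mathcal I$, condition \eqref{eq:Windows} keeps $y=n^{-E_k^*}(x-n\alpha)$ bounded, as the lemma requires. A point with $\mu_k>\mu_\phi$ contributes $O(n^{-\mu_k})=o(n^{-\mu_\phi})$. By \eqref{eq:Scaling}, a point with $\mu_k=\mu_\phi$ contributes its term in \eqref{eq:LLT} plus $o(n^{-\mu_\phi})$. This proves \eqref{eq:LLT} in both cases.

For the last assertion, let $B\supseteq K$ be a closed ball of positive radius centered at $0$, and put
\[
K_n=\bigcup_{j=1}^n\ \bigcap_{k\in\mathcal I}j^{E_k^*}B.
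\]
These sets are compact and increasing, and $K_1=B$. They cover $\R^d$ because $j^{-E_k^*}x\to0$ as $j\to\infty$. Finally, $n^{-E_k^*}K_n\subseteq\bigcup_{0<r\le1}r^{E_k^*}B$, which is bounded because $E_k$ is contracting.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Intro}]
In view of Theorems \ref{thm:Attractor} and \ref{thm:Main}, we need only check \eqref{eq:Windows} for $K_n=n^{A^*}K$ in the imaginary case. The matrices $T_n=n^An^{-E}$ preserve $\rho$. They thus preserve $\cO_1$, a bounded neighborhood of $0$, and so their norms are bounded. Hence the sets $n^{-E^*}K_n=T_n^*K$ have bounded union.
\end{proof}

\section{Discussion}\label{sec:Discussion}

Section 6 of \cite{R23} raises the questions of whether the condition $\mu<1$ can be relaxed and whether $H_{iQ}$ is smooth. As observed there, the limit \eqref{eq:Attractor} may fail to exist when $\mu=1$. For arbitrary $\mu$, we therefore define
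\[
H_{iQ}^t(x)=\frac{1}{(2\pi)^{d}}\int_{\R^d}e^{-itQ(\xi)}e^{-ix\cdot\xi}\,d\xi
\]
as a Fourier transform of tempered distributions. This is the usual convention for dispersive equations; see, for instance, \cite{HHZ}, where such kernels are estimated for elliptic phases with nondegenerate Hessian. With this convention, iterating \eqref{eq:Key} answers both questions.

\begin{proposition}\label{prop:AllOrders}
Let $Q$ be as in Section \ref{sec:Attractor}, with any $\mu>0$. Then $H_{iQ}^t(x)$ is a smooth function on $(0,\infty)\times\R^d$ that satisfies \eqref{eq:Scaling} and agrees with \eqref{eq:Attractor} when $\mu<1$. With these attractors, the asymptotic formulas of Theorems \ref{thm:Intro} and \ref{thm:Main} hold with no restriction on the orders.
\end{proposition}

\begin{proof}
Let $W$ be as in Proposition \ref{prop:Key}, and assume also that $\Re W>0$ on a punctured neighborhood of $0$. This holds for $W=Q^2$, and for the function $W$ of \eqref{eq:NormalForm} at any point of imaginary type. We keep the notation of the proof of Proposition \ref{prop:Key}. The derivation of \eqref{eq:Bounds} did not use $\mu<1$. Since $|X^jW|\le C_j\rho$ on $\overline{\cO_\delta}$, we also have $|X^jD|\le C_j(1+\rho)$ for every $j$. With $Lu=-X(u/D)$, the product rule gives
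\begin{equation}\label{eq:Iterate}
ue^{-F}=(\mu+X)\Big(\frac{ue^{-F}}{D}\Big)+e^{-F}Lu.
\end{equation}

Take $u=(-i\xi)^\beta$ for a multi-index $\beta$. By induction on $N$, the function $L^Nu$ is a fixed linear combination of finite products
\[
D^{-N}\,(X^{j_0}u)\prod_{r}\frac{X^{j_r}D}{D}.
\]
Hence $|L^Nu|\le C(1+\rho)^{|\beta|-N}$, by Lemma \ref{lem:Growth}. Also, $L^Nu$ converges at each $\xi$ as $t\to\infty$, uniformly for $y\in K$. Fix $N>\mu+|\beta|$, apply \eqref{eq:Iterate} to $u,Lu,\dots,L^{N-1}u$, and integrate over $\cO_{t\delta}$. By \eqref{eq:Flux}, each divergence term is bounded by a power of $t$ times $\exp(-t\min_{\rho=\delta}\Re W)$. Thus
\[
\partial_y^\beta\int_{\cO_{t\delta}}e^{-F}\,d\xi=\int_{\cO_{t\delta}}ue^{-F}\,d\xi=\int_{\cO_{t\delta}}e^{-F}L^Nu\,d\xi+o(1),
\]
and the right side converges uniformly on $K$, by \eqref{eq:Integrable} and dominated convergence. As $\beta$ and $K$ are arbitrary, the integrals in \eqref{eq:Limit} converge locally uniformly to a smooth function.

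To identify it, note that $\chi_{\cO_{t\delta}}e^{-iQ-W_t}\to e^{-iQ}$ pointwise and boundedly, hence as tempered distributions. The limit is therefore $(2\pi)^dH_{iQ}^1$; in particular, this equals $h$ when $\mu<1$. A linear change of variables gives \eqref{eq:Scaling}, and with it smoothness in $(t,x)$. Section \ref{sec:LLT} used the condition $\mu<1$ only to obtain \eqref{eq:Limit} with $h=(2\pi)^dH^1_{iQ}$, so its proofs now apply unchanged.
\end{proof}

\begin{example}
Define a finitely supported $\phi$ on $\Z^d$ by $\widehat\phi=1-s^2-is/2$, where $s=d^{-1}\sum_{j=1}^d\sin^2(\xi_j/2)\in[0,1]$. Then $|\widehat\phi|^2=1-\frac74s^2+s^4$, so $\Omega(\phi)=\{0\}$, and $\Gamma=-\frac i2s-\frac78s^2+O(s^3)$. The origin has imaginary type, with $\alpha=0$, $Q=|\xi|^2/(8d)$, $E=I/2$ and $\kappa=2$. Its order $\mu=d/2$ is less than $1$ only for $d=1$. In every dimension, Proposition \ref{prop:AllOrders} gives
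\[
\phi^{(n)}(x)=\Big(\frac{2d}{\pi n}\Big)^{d/2}e^{-i\pi d/4}\,e^{2id|x|^2/n}+o(n^{-d/2})
\]
uniformly for $|x|\le C\sqrt n$.
\end{example}

\appendix
\section{Appendix}

Here $Q$, $\rho=|Q|$, $E$ and $X$ are as in Section \ref{sec:Attractor}, and $\mu$ is unrestricted.

\subsection{Contracting Groups}

\begin{lemma}\label{lem:Growth}
There are $a,C>0$ such that $|\xi|\le C\rho(\xi)^a$ when $\rho(\xi)\le1$, and $|\xi|\le C\rho(\xi)^{1/2}$ when $\rho(\xi)\ge1$.
\end{lemma}

\begin{proof}
For $\xi\neq0$ we have $\xi=t^E\eta$ with $t=\rho(\xi)$ and $\eta$ in the compact set $\{\rho=1\}$, so it suffices to bound $\|t^E\|$. Choose $t_0<1$ with $\|t_0^E\|\le1/2$, and define $a$ by $t_0^a=1/2$. Writing $t\le1$ as $t_0^js$ with $t_0<s\le1$, we get $\|t^E\|\le C2^{-j}\le2Ct^a$.

For $t\ge1$ and $|v|=1$, the point $t^{-E}v$ stays in a bounded set. On that set $\rho(\xi)\le C|\xi|^2$, since $Q$ has no constant or linear terms. Therefore $c/t\le\rho(v)/t=\rho(t^{-E}v)\le C|t^{-E}v|^2$, which gives $\|t^E\|\le Ct^{1/2}$.
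\end{proof}

\subsection{Subhomogeneous Functions}

For convergent power series and diagonal $E$, a version of the following fact appears in the appendix of \cite{R23}.

\begin{lemma}\label{lem:Derivative}
If $f$ is smooth near $0$ and $f=o(\rho)$, then $X^jf=o(\rho)$ for every $j\geq0$.
\end{lemma}

\begin{proof}
It suffices to treat $j=1$. By Lemma \ref{lem:Growth}, there is an integer $N$ with $|\xi|^N=o(\rho)$. Write $f=p+r$, where $p$ is the Taylor polynomial of $f$ of degree less than $N$. Both $r$ and $Xr$ are $O(|\xi|^N)$, hence $o(\rho)$. In particular, $p$ lies in the space $V$ of polynomials of degree less than $N$ that are $o(\rho)$. This space is invariant under composition with each $s^E$, and it is closed because it is finite dimensional. So it contains $Xp=\lim_{s\to1}(p\circ s^E-p)/(s-1)$, and $Xf=Xp+Xr=o(\rho)$.
\end{proof}

\end{document}
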